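\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lg}{{}^L\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\Odd}{\mathfrak O}
\newcommand{\M}{\mathsf M}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bY}{\mathbf Y}
\newcommand{\pf}{\mathsf f}
\newcommand{\bchi}{{}^b\chi_q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
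\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\title[Injectivity of boundary $q$-characters]{Injectivity of boundary $q$-characters for quasi-split affine quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\U,\Ui)$ be the affinization of a quasi-split quantum symmetric pair of arbitrary simple type. We prove that the boundary $q$-character determines a finite-dimensional simple $\Ui$-module up to the action of an explicit elementary abelian $2$-group, and that the characters of distinct orbits are linearly independent. This is the boundary counterpart of the Frenkel--Reshetikhin injectivity theorem. The proof does not use highest weights. It reduces the problem to a rigidity property of Miura opers for the Langlands dual Lie algebra. As applications, we obtain complete invariants of simple modules in type $\mathsf{AIII}$, and compute the kernel of restriction from $\U$ to $\Ui$ on Grothendieck groups.
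\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Boundary $q$-characters}

The $q$-character of a finite-dimensional module over a quantum loop algebra $\U=U_q(L\g)$ lists the generalized eigenvalues of the Cartan currents. Frenkel and Reshetikhin \cite{FR} proved that it determines the class of the module in the Grothendieck ring. Most applications of $q$-characters depend on this theorem, because it turns identities between Laurent polynomials into statements about composition factors.

A quasi-split affine $\imath$quantum group $\Ui\subset\U$ also has commuting Cartan currents, supplied by the Drinfeld presentations of \cite{LW,Zh22,LWZ,LPWZ}. Their spectrum on a finite-dimensional $\Ui$-module is its \emph{boundary $q$-character} $\bchi$. This invariant is due to Prze\'zdziecki and Li, who related it to ordinary $q$-characters in split classical types \cite{Pr,LP25} and in type $\mathsf{AIII}$ \cite{LP26}. They also computed it for evaluation modules of type $\mathsf{AI}$ \cite{LP25b}. Lu and Pan \cite{LuP} have since extended the underlying factorization formula to all types. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV} have realized $\bchi$ as a trace of an abelian $K$-matrix.

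\subsection{The injectivity problem}\label{ss:problem}

These results leave open how much of a module $\bchi$ remembers. The argument of \cite{FR} rests on highest weight theory, and does not carry over directly, since a single family of generators $A_{i,r}$ of $\Ui$ plays the role of both raising and lowering operators. The classical limit is of no help either. In split type at $q=1$, the Cartan currents act by zero on every module obtained by evaluation at $\pm1$.

Moreover, $\bchi$ is not injective in general. Let $\tau$ be the diagram involution of $\g$ defining $\Ui$, and let $I^\tau$ be its set of fixed nodes. For $i\in I^\tau$, the sign change $A_{i,r}\mapsto-A_{i,r}$ and the translation $A_{i,r}\mapsto A_{i,r+1}$ are automorphisms which fix the Cartan currents. We call their composites \emph{twists}. Twists act on the Grothendieck group $[\Rep\Ui]$ through a finite group $\Gamma\cong(\Z/2)^{2|I^\tau|}$ (Lemma \ref{lem:twist}). This action is already non-trivial on one-dimensional modules over the $q$-Onsager algebra.

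For that algebra, the simple modules were classified by Ito and Terwilliger \cite{IT}. We know of no injectivity theorem for $\bchi$ in higher rank. The closest analogue is the theorem of Evens and Mirkovi\'c \cite{EM} on the linear independence of the weight characters of simple modules over graded affine Hecke algebras, whose proof is of a different nature.

\subsection{Main results}

Let $\g$ be any simple Lie algebra, let $\tau$ be any diagram involution (possibly trivial), and let $q\in\C^\times$ not be a root of unity. Our main result says that twists are the only obstruction to injectivity. It applies to all finite-dimensional modules, with no integrality or genericity assumption.

\begin{intro}[Theorem \ref{thm:main}]\label{A}
The kernel of $\bchi$ on $[\Rep\Ui]$ is spanned by the differences $[L]-[L^g]$, where $L$ is simple and $g$ is a twist. In particular, two simple modules have the same boundary $q$-character if and only if one is a twist of the other.
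\end{intro}

We also locate the information that $\bchi$ loses (Theorem \ref{thm:depth}). In the setting of \cite{LP26}, the outcome is as follows. Here $\HH$ is the Cartan subalgebra of $\Ui$.

\begin{intro}[Theorem \ref{thm:AIII}]
In type $\mathsf{AIII}_{2n}^{(\tau)}$, the map $\bchi$ is injective. In type $\mathsf{AIII}_{2n-1}^{(\tau)}$, the composition factors of a module are determined by the traces of
\[
h,\qquad A_{n,0}h,\qquad A_{n,1}h,\qquad A_{n,0}^2h\qquad(h\in\HH).
\]
\end{intro}

The next application concerns branching. Let $V_i(b)$ be the fundamental $\U$-modules, and let $Y_{i^*,bq^\ell}^{-1}$ be the lowest monomial of the $q$-character of $V_i(b)$.

\begin{intro}[Theorem \ref{thm:res}]
Two finite-dimensional $\U$-modules have the same composition factors over $\Ui$ if and only if their boundary $q$-characters agree. The kernel of the restriction map $[\Rep\U]\to[\Rep\Ui]$ is the ideal generated by the elements
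\[
[V_i(b)]-[V_{\tau(i^*)}(b^{-1}q^{-\ell})].
\]
\end{intro}

Let us outline the proof of Theorem \ref{A}. Take a non-zero virtual module with zero character, and a shortest word in the $A_{i,r}$ on which its trace does not vanish. Cyclicity of the trace forces the spectral parameters of this word to form a symmetric configuration. Tensoring with a family $V(u)$ of $\U$-modules multiplies the trace by the $q$-character of $V(u)$, evaluated as in the Bethe ansatz with this configuration as the set of Bethe roots. A trace has no poles in $u$. So the poles of the $q$-character must cancel, and they must do so for \emph{every} odd potential. We call such configurations \emph{rigid} (Definition \ref{def:rigid}). The following theorem excludes them when the virtual module is invariant under twists.

\begin{intro}[Theorem \ref{thm:rigid}]
The degree of a rigid configuration, viewed as an element of the root lattice $Q$, is determined by its class modulo $(1+\tau)Q$. In particular, a rigid configuration with degree in $(1+\tau)Q$ is empty.
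\end{intro}

Several ideas in the proof have precedents. Twisted commutators were related to Bethe equations by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. Pole cancellation in $q$-characters is the analytic Bethe ansatz, and the view of $q$-characters as a deformation of the Miura map is that of \cite{FR}. The link between regular Miura opers and Weyl group orbits is due to Frenkel \cite{Fr04} and Mukhin--Varchenko \cite{MV}. Equivariant versions were studied in \cite{VY,LV}.

\subsection{Future directions}

We do not determine the image of $\bchi$. A description in the style of Frenkel and Mukhin \cite{FM} would, by Theorem \ref{A}, compute $[\Rep\Ui]$ up to twists. It would also be interesting to adapt our argument to twisted Yangians and to shifted $\imath$quantum groups.

\subsection{Organization}

Section \ref{sec:QSP} lists the known results on $\U$ and $\Ui$ that we use. In \S\ref{sec:filt}, we compute the leading terms of the coaction. In \S\ref{sec:traces}, we analyze traces of shortest words and their behaviour under tensor products. Section \ref{sec:opers}, which does not involve $\Ui$, treats rigid configurations. The injectivity theorem is proved in \S\ref{sec:main}, and applied to restricted representations in \S\ref{sec:res}.

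\section{Quasi-split quantum symmetric pairs}\label{sec:QSP}

Fix $\hbar\in\C$ such that $q=e^\hbar$ is not a root of unity, and write $q^x=e^{\hbar x}$. All modules are finite-dimensional over $\C$, and $\U$-modules are of type $1$.

\subsection{Quantum loop algebras}

Let $\g$ have set of nodes $I$, Cartan matrix $(a_{ij})$ and minimal symmetrizers $d_i$, so that $(\alpha_i,\alpha_j)=d_ia_{ij}$. Put $q_i=q^{d_i}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$. We write $\mathfrak h$, $Q$, $W$, $\omega_i$ and $\rho$ for the Cartan subalgebra, root lattice, Weyl group, fundamental weights and half-sum of positive roots of $\g$.

The algebra $\U$ has Chevalley generators $E_i,F_i,K_i^{\pm1}$ $(i\in I\cup\{0\})$, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
\]
and Drinfeld generators $x^\pm_{i,r},h_{i,m},K_i^{\pm1}$ $(i\in I)$. Set $y_{i,r}=x^-_{i,-r}$ and
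\[
\Phi_i(z)=\sum_{s\ge0}\phi_{i,s}z^{-s}=K_i^{-1}\exp\Big(-(q_i-q_i^{-1})\sum_{m>0}h_{i,-m}z^{-m}\Big).
\]
Then
\begin{equation}\label{eq:Urel}
[h_{i,m},y_{j,r}]=-\frac{[ma_{ij}]_i}{m}\,y_{j,r-m},\qquad [E_i,y_{i,s}]=-\frac{\phi_{i,s}}{q_i-q_i^{-1}}\quad(s\ge1).
\end{equation}
We grade $\U=\bigoplus_{n\in\Z}\U[n]$ by \emph{height}: $x^\pm_{i,r}$ has degree $\pm1$, and $h_{i,m},K_i$ have degree $0$. The coproduct preserves total height. We need two standard facts.

\begin{itemize}
\item[(U1)] The subalgebra $\U^-$ generated by the $y_{i,r}$ is presented by Drinfeld's quadratic and Serre relations. The multiplication map $\U^-\otimes\C[K_i^{\pm1},h_{i,m}]\to\U$ is injective, where the second factor is a free (Laurent) polynomial ring \cite{Be,He05}.
\item[(U2)] Modulo $\U\otimes\U[\ge1]$, and for $r\ge0$, one has \cite{CP,Da,Ch}
\[
\Delta(h_{i,m})\equiv h_{i,m}\otimes1+1\otimes h_{i,m},\qquad
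\Delta(y_{i,r})\equiv1\otimes y_{i,r}+\sum_{s=0}^ry_{i,r-s}\otimes\phi_{i,s}.
\]
\end{itemize}

\subsection{Reminder on $q$-characters}

The $q$-character $\chi_q(V)$ is a Laurent polynomial in variables $Y_{j,b}$ $(j\in I,\ b\in\C^\times)$. The variable $Y_{j,b}$ stands for the joint eigenvalue
\begin{equation}\label{eq:Y}
\Phi_i(z)\mapsto\Big(\frac{q_i-bz}{1-q_ibz}\Big)^{\delta_{ij}},\qquad h_{i,m}\mapsto\delta_{ij}\frac{[m]_i}{m}\,b^m,\qquad K_i\mapsto q_i^{\delta_{ij}}.
\end{equation}
Let $V(u)$ be the pullback of $V$ by $x^\pm_{i,r}\mapsto u^rx^\pm_{i,r}$. This replaces $Y_{j,b}$ with $Y_{j,bu}$. The ring $[\Rep\U]$ is a polynomial ring in the classes of the fundamental modules $V_i(b)$ \cite{FR}. We also use the following.

\begin{itemize}
\item[(Q1)] For each $i$, every $q$-character is a polynomial in the $Y_{j,b}^{\pm1}$ $(j\ne i)$ and the $Y_{i,bq_i^{-1}}(1+\mathsf A_{i,b}^{-1})$. Here $\mathsf A_{i,b}$ has weight $\alpha_i$, and is the product of $Y_{i,bq_i^{-1}}Y_{i,bq_i}$ with a monomial in the $Y_{j,bq^n}$ $(j\neq i,\ n\in\Z)$ \cite[\S5]{FM}.
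\item[(Q2)] Let $\ell$ be the product of the lacing number and the dual Coxeter number, and let $\omega_{i^*}=-w_0\omega_i$. Then $\chi_q(V_i(b))-Y_{i,b}-Y^{-1}_{i^*,bq^\ell}$ involves only the variables $Y_{j,bq^n}$ with $n\in\Z$ and $0<n<\ell$ \cite[\S6]{FM}.
\item[(Q3)] The substitution $Y_{j,b}\mapsto Y_{j,b^{-1}}^{-1}$ permutes the $q$-characters of simple modules \cite[\S4]{He07}.
\end{itemize}

\subsection{The Drinfeld presentation of $\Ui$}

Extend $\tau$ by $\tau(0)=0$, and put $\Lambda=(1+\tau)Q$. Given non-zero scalars $c_i=c_{\tau i}$, the right coideal subalgebra $\Ui\subset\U$ is generated by
\[
B_i=F_i+c_iE_{\tau i}K_i^{-1},\qquad k_i=K_iK_{\tau i}^{-1}\qquad(i\in I\cup\{0\}).
\]
Its Drinfeld presentation contains a scalar $C$ proportional to $c_0$. After rescaling $E_0$ and $F_0$ by a Hopf automorphism of $\U$, we may and do assume that $C=1$.

The algebra $\Ui$ is generated by elements $A_{i,r}$ $(i\in I,\ r\in\Z)$, with $A_{i,0}=B_i$, and by a commutative subalgebra $\HH$. The latter is generated by the $k_i$ and by elements $H_{i,m}$ $(i\in I,\ m\geq1)$. For a word $\bi=(i_1,\dots,i_n)$, define a linear map $A_\bi\colon\C[z_1^{\pm1},\dots,z_n^{\pm1}]\to\Ui$ by
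\[
A_\bi(z_1^{r_1}\cdots z_n^{r_n})=A_{i_1,r_1}\cdots A_{i_n,r_n}.
\]
Define $y_i(f)$ in the same way. Let $\F_n$ be the span of the elements $A_\bi(f)h$, where $\bi$ has length at most $n$ and $h\in\HH$. Put $\F_n=0$ for $n<0$.

The following properties are part of the presentations in \cite{LW,Zh22,LWZ,LPWZ}. See \cite{LuP} for the general Serre relations in all types.

\begin{itemize}
\item[(D1)] One has $k_iA_{j,r}k_i^{-1}=q^{(\alpha_{\tau i}-\alpha_i,\alpha_j)}A_{j,r}$ and
\[
[H_{i,m},A_{j,r}]=\frac{[ma_{ij}]_i}{m}A_{j,r+m}-\frac{[ma_{\tau i,j}]_i}{m}A_{j,r-m}.
\]
Hence $(\F_n)$ is an exhaustive algebra filtration. For the grading of $\U$ by $Q/\Lambda$, the element $A_{j,r}$ has degree $-\alpha_j$, and $\HH$ has degree $0$.
\item[(D2)] Substituting $A_{i,r}$ for $y_{i,r}$ in a defining relation of $\U^-$ of degree $n$ gives an element of $\F_{n-1}$. In particular, modulo $\F_1$,
\begin{equation}\label{eq:quad}
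A_{(i,j)}\big((z_1-q^{(\alpha_i,\alpha_j)}z_2)f(z_1,z_2)\big)\equiv A_{(j,i)}\big((q^{(\alpha_i,\alpha_j)}z_2-z_1)f(z_2,z_1)\big).
\end{equation}
\item[(D3)] Let $g=(g_i)_{i\in I}$, with $g_i\in\pm z^\Z$ for $i\in I^\tau$ and $g_i=1$ otherwise. There is an automorphism of $\Ui$ which fixes $\HH$ pointwise and sends $A_i(f)$ to $A_i(g_if)$.
\end{itemize}
The automorphisms in (D3) are the twists. We write $M^g$ for the pullback of a module $M$. Finally, we need the factorization theorem, proved in \cite{Pr,LP25,LP26} for the types treated there and in \cite[Theorem B]{LuP} in general. Taking logarithms, and adding a suitable scalar to each $H_{i,m}$, it gives:
\begin{itemize}
\item[(D4)] $H_{i,m}\equiv h_{\tau i,m}-h_{i,-m}\mod\U[\ge1]$.
\end{itemize}
Some of these sources treat $q$ as an indeterminate. As in \cite{LP26,ALPV}, we use their results with $q$ specialized to a complex number which is not a root of unity.

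\begin{defi}[\cite{Pr,LP25,LP26}]
The boundary $q$-character of a $\Ui$-module $M$ is the formal sum $\bchi(M)=\sum_\gamma\dim(M_\gamma)\,[\gamma]$. Here $\gamma$ runs over the algebra homomorphisms $\HH\to\C$, and $M_\gamma$ is the generalized eigenspace of $\gamma$.
\end{defi}

An element $\M\in[\Rep\Ui]\otimes\mathbb Q$ will be called a \emph{virtual module}. It has a trace $\Tr_\M\colon\Ui\to\C$. By the linear independence of traces of simple modules, $\M=0$ if and only if $\Tr_\M=0$. Likewise, $\bchi(\M)=0$ if and only if $\Tr_\M(\HH)=0$.

\subsection{Odd tuples}

Let $\Odd$ be the space of tuples $\xi=(\xi_i)_{i\in I}$ of Laurent polynomials without constant term such that $\xi_{\tau i}(z^{-1})=-\xi_i(z)$. The matrices $([ma_{ij}]_i)_{i,j}$ are invertible. By (D1), there is therefore a linear bijection $\xi\mapsto H_\xi$ from $\Odd$ onto the span of the $H_{i,m}$ satisfying the first identity below. Let $h_\xi$ be the corresponding combination of the $h_{\tau i,m}-h_{i,-m}$. Then \eqref{eq:Urel} and (D4) give the other two:
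\begin{equation}\label{eq:xi}
[H_\xi,A_i(f)]=A_i(\xi_if),\qquad[h_\xi,y_i(f)]=y_i(\xi_if),\qquad H_\xi-h_\xi\in\U[\ge1].
\end{equation}

The \emph{mirror image} of $(i,a)\in I\times\C^\times$ is $(\tau i,a^{-1})$. The \emph{fixed pairs} are thus the elements of $I^\tau\times\{\pm1\}$.

\begin{lem}\label{lem:interp}
Let $Z\subset I\times\C^\times$ be finite and stable under the mirror map. For $(i,a)\in Z$, let $g_{i,a}$ be a holomorphic germ at $a$. Assume that $g_{\tau i,a^{-1}}(z^{-1})\,g_{i,a}(z)=1$, and that $g_{i,a}(a)=1$ for every fixed pair in $Z$. Then there is $\xi\in\Odd$ such that $e^{\xi_i}$ agrees with $g_{i,a}$ at $a$, to any prescribed order, for all $(i,a)\in Z$.
\end{lem}

\begin{proof}
The hypotheses allow us to choose logarithms of the germs which change sign under the mirror map. Interpolate them by polynomials $\zeta_i\in z\C[z]$, and put $\xi_i(z)=\frac12(\zeta_i(z)-\zeta_{\tau i}(z^{-1}))$.
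\end{proof}

\section{Compatibility of filtrations}\label{sec:filt}

In this section, we show that the filtration $(\F_n)$ is induced by the height grading of $\U$. This determines the leading terms of the coaction.

\subsection{Leading terms of the real root vectors}

\begin{lem}\label{lem:lead}
We have $A_{i,r}\equiv y_{i,r}\mod\U[\ge0]$ for all $i\in I$ and $r\in\Z$.
\end{lem}

\begin{proof}
Let $J$ be the space of $f\in\C[z^{\pm1}]$ with $A_i(f)\equiv y_i(f)$ modulo $\U[\geq0]$. It contains $1$. By \eqref{eq:xi}, it is stable under multiplication by $\xi_i$ for every $\xi\in\Odd$. If $\tau i\ne i$, we can take $\xi_i=z^{\pm1}$, and we are done. If $\tau i=i$, then $J$ is stable under $z^m-z^{-m}$ for all $m$. Since $1$ and $z$ generate $\C[z^{\pm1}]$ over $\C[z-z^{-1}]$, it suffices to show that $z\in J$.

By construction, $A_{i,1}=\pm\mathbf T_\omega^{-1}(B_i)$. Here $\mathbf T$ is the relative braid group action, and $\omega$ is the translation with $\omega(\alpha_j)=\alpha_j-\delta_{ij}\delta$ for $j\in I$. By \cite{WZ,Zh23}, the generators of this action satisfy
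\[
\mathbf T_j^{-1}(x)\,\Upsilon_j=\Upsilon_j\,\mathcal T_j^{-1}(x)
\]
for all $x$ in the universal $\imath$quantum group. In this identity, $\mathcal T_j$ is a rescaled Lusztig automorphism, and $\Upsilon_j$ is a series in $E_j,E_{\tau j}$ with constant term $1$. Iterating along a reduced expression for $\omega$, we obtain $\mathbf T_\omega^{-1}(x)\Upsilon=\Upsilon\mathcal T_\omega^{-1}(x)$. The series $\Upsilon$ has constant term $1$, and is built from the root vectors of the finitely many positive roots which $\omega$ makes negative. These roots have the form $\alpha+m\delta$ with $\alpha$ a positive root of $\g$. Hence, after passing to $\U$, we have $\Upsilon\in1+\prod_{n\ge1}\U[n]$.

Now $\mathcal T_\omega^{-1}(B_i)\in\C y_{i,1}+\U[1]$. It follows that $A_{i,1}\equiv c\,y_{i,1}$ modulo $\U[\geq0]$ for some scalar $c$. Applying $\ad H_\xi$ with $\xi_i=z-z^{-1}$ gives $A_i(z^2-1)\equiv c\,y_i(z^2-1)$. But
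\[
z^2-1=\tfrac12\big((z-z^{-1})^2+z^2-z^{-2}\big)\in J,
\]
so $c=1$.
\end{proof}

\begin{pro}\label{pro:filt}
We have $\F_n=\Ui\cap\U[\ge-n]$ for all $n\in\Z$.
\end{pro}

\begin{proof}
The inclusion $\subset$ follows from Lemma \ref{lem:lead} and (D4). For the converse, it suffices to show that any $X\in\F_n\setminus\F_{n-1}$ has a non-zero component in $\U[-n]$.

Write $X\equiv\sum_lw_l(A)\,b_l$ modulo $\F_{n-1}$. Here the $w_l$ are homogeneous non-commutative polynomials of degree $n$, and the $b_l$ are distinct monomials in the $H_{i,m}$ and the $k_i^{\pm1}$, where we use one $k_i$ for each two-element orbit of $\tau$. The component of $X$ in $\U[-n]$ is $\sum_lw_l(y)\,b_l^0$, where $b_l^0$ is obtained from $b_l$ by replacing $H_{i,m}$ with $h_{\tau i,m}-h_{i,-m}$. The $b_l^0$ are linearly independent. If the component vanished, then every $w_l(y)$ would vanish, by (U1). Then $w_l(A)\in\F_{n-1}$, by (U1) and (D2). This contradicts $X\notin\F_{n-1}$.
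\end{proof}

\subsection{Leading terms of the coaction}

Write $\Delta=\sum_n\Delta_n$, where $\Delta_n$ takes values in $\U\otimes\U[n]$. The way the coideal property is used in the next proof comes from \cite{Pr} and \cite[\S7]{LP26}, where the first statement is proved for the respective types.

\begin{pro}\label{pro:coact}
We have $\Delta_n(H_\xi)=0$ for $n<0$, and $\Delta_0(H_\xi)=H_\xi\otimes1+1\otimes h_\xi$. For $r\ge0$, we have $\Delta_n(A_{i,r})=0$ for $n<-1$, and
\[
\Delta_{-1}(A_{i,r})=1\otimes y_{i,r},\qquad
\Delta_0(A_{i,r})\equiv\sum_{s=0}^rA_{i,r-s}\otimes\phi_{i,s}\mod\HH\otimes\U[0].
\]
\end{pro}

\begin{proof}
In each formula, the difference of the two sides lies in $\Ui\otimes\U[n]$, because $\Ui$ is a right coideal. Since $\Delta$ preserves total height, \eqref{eq:xi} and Lemma \ref{lem:lead} give
\[
\Delta_n(H_\xi-h_\xi)\in\U[\ge1-n]\otimes\U[n],\qquad\Delta_n(A_{i,r}-y_{i,r})\in\U[\ge-n]\otimes\U[n].
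\]
Combining this with (U2), we see that the difference lies in $\U[\ge0]\otimes\U[0]$ for the last formula, and in $\U[\ge1]\otimes\U[n]$ for the others. By Proposition \ref{pro:filt}, $\Ui\cap\U[\ge0]=\HH$ and $\Ui\cap\U[\ge1]=0$.
\end{proof}

\section{Traces and tensor products}\label{sec:traces}

\subsection{Localization}\label{ss:local}

We decompose the currents according to their spectrum, as is usual for quantum loop algebras (see \cite{ALPV} for $\Ui$). Fix finitely many $\Ui$-modules. On their endomorphism algebras, $\ad H_\xi$ satisfies a polynomial equation. By \eqref{eq:xi}, there is a non-zero polynomial $p$ such that $A_i(pf)$ acts by zero for all $i$ and $f$. So the action of $A_\bi(f)$ depends only on finite jets of $f$ at finitely many points of $(\C^\times)^n$.

For $\ba\in(\C^\times)^n$ and a holomorphic germ $f$ at $\ba$, put $A_{\bi,\ba}(f)=A_\bi(\tilde f)$. Here $\tilde f$ is a polynomial which agrees with $f$ to high order at $\ba$, and vanishes to high order at the remaining points of this finite set. The resulting operator does not depend on the choices, and $A_\bi(f)=\sum_\ba A_{\bi,\ba}(f)$.

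An \emph{exponential} is an operator $h=ke^{H_\xi}$, where $k$ is a monomial in the $k_i$ and $\xi\in\Odd$. On the chosen modules, the exponentials span the image of $\HH$. We have
\begin{equation}\label{eq:conj}
hA_{i,a}(f)h^{-1}=A_{i,a}(\varkappa_ie^{\xi_i}f),
\end{equation}
where the scalar $\varkappa_i\ne0$ depends only on $k$ and $i$. Let $h^0=ke^{h_\xi}$, which is an operator on $\U$-modules.

\subsection{Twists and parity}

Let $\Gamma=\{\pm1\}^{I^\tau\times\{\pm1\}}$. The map $g\mapsto(g_i(\pm1))$ sends the group of twists onto $\Gamma$. The \emph{parity} of $(\bi,\ba)$ is the character of $\Gamma$ given by
\[
\kappa_{\bi,\ba}(g)=\prod_{l\,:\,(i_l,a_l)\text{ fixed}}g_{i_l}(a_l).
\]

\begin{lem}\label{lem:twist}
For a virtual module $\M$, a twist $g$ and $h\in\HH$, we have
\[
\Tr_{\M^g}(A_{\bi,\ba}(f)h)=\kappa_{\bi,\ba}(g)\Tr_\M(A_{\bi,\ba}(f)h).
\]
Hence twists act on $[\Rep\Ui]$ through $\Gamma$. Moreover, $\Gamma$ acts on $\M$ by a character $\kappa$ if and only if these traces vanish whenever $\kappa_{\bi,\ba}\ne\kappa$.
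\end{lem}

\begin{proof}
The left-hand side is $\Tr_\M\big(A_{\bi,\ba}(f\prod_lg_{i_l}(z_l))h\big)$. By Lemma \ref{lem:interp}, we can choose $\xi$ such that $e^{\xi_i}$ agrees to high order with $g_i/g_i(a)$ at the fixed pairs $(i,a)$, and with $g_i$ at the other pairs $(i_l,a_l)$. By \eqref{eq:conj}, the left-hand side is then $\kappa_{\bi,\ba}(g)\Tr_\M(e^{H_\xi}A_{\bi,\ba}(f)h\,e^{-H_\xi})$. The remaining claims follow, since a virtual module is determined by its trace.
\end{proof}

\subsection{The support of a trace}

Let $S=q^{\Z/2}\sqcup(-q^{\Z/2})$. This is the set of $a\in\C^\times$ with $a^2\in q^\Z$.

\begin{pro}\label{pro:supp}
Suppose that $\Tr_\M(\F_{n-1})=0$, and that $\Tr_\M(A_{\bi,\ba}(f)h)\ne0$ for some word $\bi$ of length $n$ and some $h\in\HH$. Then the multiset $\{(i_l,a_l)\}_{l=1}^n$ is stable under the mirror map, and $\ba\in S^n$.
\end{pro}

\begin{proof}
Since $\Tr_\M$ kills commutators with $H_\eta$, the non-zero functional $\Tr_\M(A_{\bi,\ba}(\,\cdot\,)h)$ kills all multiples of $\sum_l\eta_{i_l}(z_l)$. This germ is therefore not a unit, so $\sum_l\eta_{i_l}(a_l)=0$ for all $\eta\in\Odd$. Equivalently,
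\[
\sum_{i_l=i}a_l^m=\sum_{i_l=\tau i}a_l^{-m}\qquad(i\in I,\ m\ge1).
\]
These equations hold if and only if the multiset is stable under the mirror map.

Suppose that some $a_l$ lies in an orbit $O=aq^\Z$ with $a\notin S$, so that $O\cap O^{-1}=\varnothing$. We may assume that $h=ke^{H_\xi}$. By \eqref{eq:quad}, a letter with parameter in $O$ can be exchanged, modulo $\F_{n-1}$, with an adjacent letter whose parameter is not in $O$. This multiplies the germ $f$ by a unit. We may thus assume that the letters with parameters in $O$ come first.

Move this initial block to the end of the word, using cyclicity of the trace and \eqref{eq:conj}. Then move it back to the front using \eqref{eq:quad}. We find that the functional kills all multiples of
\[
1-G(z)\exp\Big(\sum_{a_l\in O}\xi_{i_l}(z_l)\Big),
\]
where $G$ is a unit which does not depend on $\xi$. So this germ vanishes at $\ba$. The same holds for $\xi+s\eta$, with $\eta\in\Odd$ arbitrary and $s$ small, because the functional remains non-zero. Hence $\sum_{a_l\in O}\eta_{i_l}(a_l)=0$ for all $\eta$. By the first paragraph, the letters with parameters in $O$ form a mirror-stable multiset. This contradicts $O\cap O^{-1}=\varnothing$.
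\end{proof}

\subsection{Tensor products}

Let $V$ be a $\U$-module. As in \S\ref{ss:local}, there is a non-zero polynomial $e$ such that $y_i(ef)$ acts by zero on $V$ for all $i$ and $f$. Call $V$ \emph{generic} if $e$ can be chosen without zeros in $S$. The module $V(u)$ is generic for all but countably many $u$.

By \eqref{eq:Urel}, the coefficient of $z^{-m}$ in $e(z)\Phi_i(z)$ is proportional to $[E_i,y_i(z^me)]$ for $m\ge1$. So $e\Phi_i$ acts on $V$ as a polynomial in $z$. In particular, $\Phi_i$ has no poles in $S$ if $V$ is generic.

\begin{pro}\label{pro:tensor}
Suppose that $\Tr_\M(\F_{n-1})=0$ and that $V$ is generic. Then $\Tr_{\M\otimes V}(\F_{n-1})=0$. For any word $\bi$ of length $n$ and any exponential $h$, we have
\begin{equation}\label{eq:tensor}
\Tr_{\M\otimes V}(A_\bi(f)h)=\sum_{\ba\in S^n}\Tr_\M\big(A_{\bi,\ba}(f\,T_V)h\big),
\end{equation}
where $T_V(z_1,\dots,z_n)=\Tr_V\big(\Phi_{i_1}(z_1)\cdots\Phi_{i_n}(z_n)h^0\big)$.
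\end{pro}

\begin{proof}
We use induction on $n\geq0$. The first claim is empty for $n=0$. For $n>0$, it follows from the proposition for $n-1$, because the right-hand side of \eqref{eq:tensor} then vanishes.

By Proposition \ref{pro:supp}, applied to $\M$ and $\M\otimes V$, both sides of \eqref{eq:tensor} depend only on finite jets of $f$ at finitely many points of $S^n$. Multiplying $e$ by a polynomial, we can arrange that it equals $1$ to high order at the coordinates of these points. It therefore suffices to treat $f=f_1(z_1)\cdots f_n(z_n)$ with $f_l\in e\,\C[z]$.

Let $M$ be a constituent of $\M$, and filter $M\otimes V$ by the heights of the weights of $V$. We apply Proposition \ref{pro:coact}. The operator $h$ is block triangular, with diagonal part $h\otimes h^0$. Since $y_{i_l}(f_l)$ acts by zero on $V$, the operator $A_{i_l}(f_l)$ is block triangular as well. Since $f_l\Phi_{i_l}$ is a polynomial with coefficients in $\End V$, its diagonal part is $A_{i_l}(f_l\Phi_{i_l})$ modulo $\HH\otimes\End V$.

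The trace of the product is the trace of the product of the diagonal parts. The error terms contribute only values of $\Tr_\M$ on $\F_{n-1}$, which vanish. So the left-hand side of \eqref{eq:tensor} equals $\Tr_\M(A_\bi(fT_V)h)$. By Proposition \ref{pro:supp}, this is the right-hand side.
\end{proof}

The terms $A_i(f\Phi_i)$ resemble those in the Drinfeld coaction of \cite{LuP,ALPV}. It is essential for us that they arise here from the ordinary coproduct, which has no poles in the spectral parameter.

\begin{pro}\label{pro:poles}
Under the hypotheses of Proposition \ref{pro:supp}, there are scalars $\lambda_j$, with $\lambda_j\lambda_{\tau j}=1$ for all $j$ and $\lambda_j=1$ for $j\in I^\tau$, such that the following holds. For $\eta\in\Odd$, put
\begin{equation}\label{eq:sfY}
\mathsf Y_j(b)=\lambda_je^{\eta_j(b)}\prod_{l\,:\,i_l=j}\frac{q_j-a_lb}{1-q_ja_lb}.
\end{equation}
Then, for every $\eta$ and every $V$, the substitution $Y_{j,b}\mapsto\mathsf Y_j(bu)$ turns $\chi_q(V)$ into a holomorphic function of $u\in\C^\times$.
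\end{pro}

\begin{proof}
Choose an exponential $h=ke^{H_\xi}$ for which $F=\Tr_\M(A_{\bi,\ba}(\,\cdot\,)h)$ is non-zero. Choose a germ $f$ with $F(f)\ne0$ whose order of vanishing at $\ba$ is maximal. Then $F(gf)=g(\ba)F(f)$ for every germ $g$. Let $\tilde f$ be as in \S\ref{ss:local}. For all but countably many $u$, formula \eqref{eq:tensor} reads
\[
\Tr_{\M\otimes V(u)}(A_\bi(\tilde f)h)=F(f)\,T_{V(u)}(\ba).
\]
Elements of $\Ui$ act on $M\otimes V(u)$ by Laurent polynomials in $u$, so the left-hand side is holomorphic on $\C^\times$. Hence the meromorphic function $u\mapsto T_{V(u)}(\ba)$ has no poles in $\C^\times$.

This argument also applies to $\xi+s\xi'$, for any $\xi'\in\Odd$ and small $s$. The Laurent coefficients of $T_{V(u)}(\ba)$ at any point are entire functions of $s$. So the conclusion holds for \emph{all} $\xi\in\Odd$, with $k$ fixed.

By \eqref{eq:Y}, the function $T_{V(u)}(\ba)$ is obtained from $\chi_q(V)$ by the stated substitution. Here $\lambda_j$ and $\eta_j(b)$ are the values of $k$ and $h_\xi$ on $Y_{j,b}$. For $h_\xi=h_{\tau i,m}-h_{i,-m}$, we get $\eta_j(b)=\frac{[m]_i}{m}(\delta_{\tau i,j}b^m-\delta_{ij}b^{-m})$. These tuples form a basis of $\Odd$, so every $\eta$ occurs.
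\end{proof}

\section{Rigid polynomials and opers}\label{sec:opers}

Call a tuple of polynomials $\psi=(\psi_j)_{j\in I}$ \emph{odd} if $\psi_{\tau j}(-x)=-\psi_j(x)$.

\begin{defi}\label{def:rigid}
Let $P=(P_j)_{j\in I}$ be monic polynomials whose degree $\beta=\sum_j\deg(P_j)\alpha_j$ is fixed by $\tau$. We call $P$ \emph{rigid} if, for every odd $\psi$ and every $i\in I$, the substitution
\begin{equation}\label{eq:rigid}
Y_{j,q^n}\mapsto e^{\psi_j(x+n)}\,\frac{P_j(x+n-d_j)}{P_j(x+n+d_j)}
\end{equation}
turns $\chi_q(V_i(1))$ into an entire function of $x$.
\end{defi}

For example, $P(x)=x$ is rigid for $\mathfrak{sl}_2$. Let $W^\tau$ be the centralizer of $\tau$ in $W$. Let $\Xi$ be the set of $\lambda\in W^\tau\rho$ with the following property:
\begin{equation}\label{eq:Xi}
\text{if $\gamma$ is a positive coroot and $\langle\gamma,\lambda\rangle<0$, then $\tau\gamma=\gamma$ and $\langle\gamma,\lambda\rangle$ is odd.}
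\end{equation}
Clearly $\rho\in\Xi$. The goal of this section is the following result.

\begin{thm}\label{thm:rigid}
If $P$ is rigid of degree $\beta$, then $\rho-\beta\in\Xi$. Distinct elements of $\Xi$ are distinct modulo $\Lambda$. In particular, if $\beta\in\Lambda$, then $\beta=0$.
\end{thm}

\subsection{Reminder on the Miura map}

Let $\Lg$ be the Langlands dual Lie algebra. Its Cartan subalgebra is $\mathfrak h^*$, and its roots are the coroots of $\g$. Let $\pf$ be the sum of its negative Chevalley generators. Let $N^\pm$ be the maximal unipotent subgroups of its adjoint group, and let $\mathfrak n^+$ be the Lie algebra of $N^+$. The operator $\ad\rho$ defines the principal grading of $\Lg$, and $\ad\pf$ is injective on $\mathfrak n^+$. We let $\tau$ act on $\Lg$ by permuting the Chevalley generators.

Let $\mathcal D=\C[v_j^{(m)}]_{j\in I,\,m\ge0}$ be the ring of differential polynomials, graded by $\deg v_j^{(m)}=m+1$. Put $v=\sum_jv_j\alpha_j$ and $u_i=\langle\alpha_i^\vee,v\rangle$. For $a\in\mathcal D$, let $\bar a\in\C[\mathfrak h^*]$ be obtained by setting all proper derivatives of the $v_j$ to zero. We use the following classical results \cite{DS,FF}, for which see also \cite[\S\S4.2, 8.2]{Fr07}.

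\begin{itemize}
\item[(M1)] Let $p_1,\dots,p_{|I|}\in\mathfrak n^+$ be homogeneous elements such that $\pf+\sum_l\C p_l$ is the Kostant slice. A unique element of $N^+(\mathcal D)$ conjugates $\partial+\pf-v$ to the form $\partial+\pf+\sum_lw_lp_l$. The component of its logarithm in principal degree $m$ is homogeneous of degree $m$. The $w_l$ are homogeneous, and the $\bar w_l$ freely generate $\C[\mathfrak h^*]^W$.
\item[(M2)] Let $\mathcal W\subset\mathcal D$ be the differential subalgebra generated by the $w_l$. Let $\mathcal W_i$ be the one generated by $u_i^2-2u_i'$ and the $v_j$ with $j\ne i$. Then $\mathcal W=\bigcap_i\mathcal W_i$.
\end{itemize}

\subsection{The scaling limit of $q$-characters}

Let $\widehat{\mathcal D}$ be the completion of $\mathcal D$ with respect to the grading. Define a ring homomorphism
\[
\iota\colon\C[Y_{j,q^n}^{\pm1}]_{j\in I,\,n\in\Z}\to\widehat{\mathcal D},\qquad Y_{j,q^n}\mapsto\exp\big(2d_j\,e^{n\partial}v_j\big).
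\]
Let $\mathcal A\subset\widehat{\mathcal D}$ be the differential subalgebra generated by the $\iota\chi_q(V_i(1))$. The \emph{leading term} of an element is its non-zero homogeneous component of lowest degree. The leading terms of the elements of $\mathcal A$ span a differential subalgebra $\operatorname{gr}\mathcal A$ of $\mathcal D$.

\begin{lem}\label{lem:gr}
We have $\operatorname{gr}\mathcal A=\mathcal W$.
\end{lem}

\begin{proof}
Fix $i$. Put $D=d_i\partial$ and $L=(e^D+e^{-D})^{-1}\log\iota(\mathsf A_{i,1})$. Then $L$ has leading term $(\alpha_i,v)=d_iu_i$, and $L-2d_iv_i$ involves only the $v_j^{(m)}$ with $j\ne i$. We have
\[
\iota\big(Y_{i,q_i^{-1}}(1+\mathsf A_{i,1}^{-1})\big)=\exp\big(e^{-D}(2d_iv_i-L)\big)\cdot(2+s),
\]
where $s=\exp(e^{-D}L)+\exp(-e^DL)-2$. The leading term of $s$ is $d_i^2(u_i^2-2u_i')$.

By (Q1), every element of $\mathcal A$ is a power series in the $s^{(m)}$ and the $v_j^{(m)}$ with $j\ne i$. The leading terms of these generators are algebraically independent, because that of $s^{(m)}$ is the first to involve $v_i^{(m+1)}$. So the leading term of any such power series lies in $\mathcal W_i$. By (M2), we get $\operatorname{gr}\mathcal A\subset\mathcal W$.

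We now show that $w_l\in\operatorname{gr}\mathcal A$, by induction on $m=\deg w_l$. The series $\overline{\iota\chi_q(V)}$ is the ordinary character $\sum_\mu\dim(V_\mu)e^{2(\mu,v)}$. The characters of the fundamental modules generate all $W$-invariant exponential sums, and these are dense in $\C[[\mathfrak h^*]]^W$. So there is $a\in\mathcal A$ such that $\bar a-\bar w_l$ has only terms of degree greater than $m$.

Suppose that the leading term $b\in\mathcal W$ of $a$ has degree less than $m$. Then $\bar b=0$. By (M1), $b$ is a differential polynomial in generators $w_{l'}$ of degree less than $m$, and each of its monomials contains a proper derivative. By induction, these generators are leading terms of elements of $\mathcal A$. Subtract from $a$ the same differential polynomial in those elements. This leaves $\bar a$ unchanged, and raises the degree of the leading term.

After finitely many steps, the leading term $b$ has degree $m$, and $\bar b=\bar w_l$. As above, $b-w_l$ is then a differential polynomial in generators of smaller degree. Hence $w_l\in\operatorname{gr}\mathcal A$.
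\end{proof}

\begin{pro}\label{pro:regular}
Let $P$ be rigid of degree $\beta$. Let $\nu(t)$ be any $\mathfrak h^*$-valued polynomial with $\tau\nu(-t)=-\nu(t)$. Then each $w_l$, evaluated at $v=\nu(t)-\beta/t$, is regular at $t=0$.
\end{pro}

\begin{proof}
Write $\nu=\sum_j\nu_j\alpha_j$. For $\epsilon\ne0$, take $\psi_j(x)=2d_j\epsilon\,\nu_j(\epsilon x)$ and $t=\epsilon x$. The right-hand side of \eqref{eq:rigid} becomes $\exp(2d_j\epsilon\,v_j(t+n\epsilon,\epsilon))$. Here $v_j(t,\epsilon)$ is holomorphic for $t$ near the unit circle and $\epsilon$ near $0$, and $v_j(t,0)=\nu_j(t)-\deg(P_j)/t$.

By Lemma \ref{lem:gr}, $w_l$ is the leading term of a differential polynomial $a$ in the $\iota\chi_q(V_i(1))$. Form the same differential polynomial in the functions of Definition \ref{def:rigid}, with $\partial=d/dx$, and call the result $a(t,\epsilon)$. It is entire in $t$ for each $\epsilon\ne0$. For $|t|=1$, its Taylor series in $\epsilon$ is obtained from $a$ by the substitution $v_j^{(m)}\mapsto\epsilon^{m+1}\partial_t^mv_j(t,\epsilon)$. Therefore
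\[
\epsilon^{-\deg w_l}\,a(t,\epsilon)\longrightarrow w_l\big(\nu(t)-\beta/t\big)\qquad(\epsilon\to0),
\]
uniformly on the unit circle. The limit is a Laurent polynomial in $t$. By Cauchy's theorem, it has no negative powers.
\end{proof}

\subsection{Monodromy}

\begin{pro}\label{pro:mono}
If $P$ is rigid of degree $\beta$, then $\lambda=\rho-\beta$ lies in $\Xi$.
\end{pro}

\begin{proof}
By Proposition \ref{pro:regular} and (M1), the connection $\partial_t+\pf+\beta/t-\nu(t)$ is conjugate under $N^+(\C[t^{\pm1}])$ to one which is regular at $0$. Conjugating by $t^\rho$, we see that
\begin{equation}\label{eq:conn}
\partial_t+\frac Rt-\nu(t),\qquad\text{where }R=\pf-\lambda,
\end{equation}
has trivial monodromy in the adjoint group, for every $\nu$ as in Proposition \ref{pro:regular}.

First take $\nu=0$. Each $w_l(-\beta/t)$ is a multiple of $t^{-\deg w_l}$, and so is zero. By homogeneity, the gauge transformation in (M1) is $t^{-\rho}g\,t^\rho$ for a constant $g\in N^+$. It follows that $\Ad(g)(\pf-\lambda)=\pf-\rho$. Comparing the values of invariant polynomials gives $\lambda=w\rho$ for some $w\in W$. Since $\tau\lambda=\lambda$ and $\rho$ is regular, we have $w\in W^\tau$.

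As $\lambda$ is regular, $R=\Ad(g_-)(-\lambda)$ for a unique $g_-\in N^-$. By uniqueness, $g_-$ is fixed by $\tau$. In particular, $\ad R$ is semisimple with integer eigenvalues. We \emph{claim} that, for $m\ge1$, there is no non-zero $Z\in\mathfrak n^+$ with
\begin{equation}\label{eq:Z}
[\lambda,Z]=-mZ,\qquad\tau Z=(-1)^mZ.
\end{equation}

Suppose that $Z$ exists, and put $X=\Ad(g_-)Z$. Then $[R,X]=mX$ and $\tau X=(-1)^mX$. Let $\mu\in\mathfrak h^*$ satisfy $\tau\mu=(-1)^m\mu$, and take $\nu(t)=s\,t^{m-1}\mu$ in \eqref{eq:conn}. The derivative of the monodromy at $s=0$ vanishes, which means that
\[
\oint t^{m-1}\,t^{\ad R}(\mu)\,dt=0.
\]
So $\mu$ has no component in the $(-m)$-eigenspace of $\ad R$. It is therefore orthogonal to $X$ for the Killing form.

Let $X=\sum_nX_n$ be the decomposition by principal degree. The component $X_0$ lies in the $(-1)^m$-eigenspace of $\tau$ on $\mathfrak h^*$, and is orthogonal to that eigenspace. Hence $X_0=0$. The equation $[R,X]=mX$ reads
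\[
[\pf,X_{n+1}]=(m+\ad\lambda)X_n.
\]
Since $\ad\pf$ is injective on $\mathfrak n^+$, induction gives $X_n=0$ for all $n\ge0$. But $X$ and $Z$ have the same component of top degree. This contradiction proves the claim.

Finally, let $\gamma$ be a positive root of $\Lg$ with $\langle\gamma,\lambda\rangle=-m<0$, and let $e_\gamma$ be a root vector. If $\tau\gamma\ne\gamma$, then $Z=e_\gamma+(-1)^m\tau e_\gamma$ satisfies \eqref{eq:Z}. So $\tau\gamma=\gamma$. By \cite[\S8]{St}, either $\tau e_\gamma=e_\gamma$, or $\gamma=\gamma'+\tau\gamma'$ for a positive root $\gamma'\ne\tau\gamma'$. The second case would give $\langle\gamma',\lambda\rangle<0$, which we have just excluded. Hence $\tau e_\gamma=e_\gamma$, and the claim forces $m$ to be odd.
\end{proof}

\subsection{Weight combinatorics}

The next lemma completes the proof of Theorem \ref{thm:rigid}.

\begin{lem}
If $\lambda,\lambda'\in\Xi$ and $\lambda-\lambda'\in\Lambda$, then $\lambda=\lambda'$.
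\end{lem}

\begin{proof}
The group $W^\tau$ acts faithfully on the real span of $\Lambda$. It is generated by reflections $r_i$ with normal vectors $\alpha_i+\alpha_{\tau i}$ \cite[\S1]{St}. These vectors span $\Lambda$, so $W^\tau\ltimes\Lambda$ is a discrete group generated by affine reflections. The stabilizer of a point in such a group is generated by reflections \cite[Ch.\ V, \S3.3]{Bo}. Hence
\[
W'=\{w\in W^\tau\mid w\lambda-\lambda\in\Lambda\}
\]
is a reflection group. It does not change if $\lambda$ is replaced by $\lambda'$, and $\lambda'\in W'\lambda$. It thus suffices to show that $\lambda$ and $\lambda'$ lie strictly on the same side of the mirror of each reflection $s\in W'$.

Write $s=wr_iw^{-1}$ with $w\in W^\tau$. The mirror of $s$ is the kernel of the positive coroot $\gamma=\pm w\alpha_i^\vee$. If $\tau i\ne i$, then $\tau\gamma\ne\gamma$, so $\gamma$ is positive on $\lambda$ and $\lambda'$ by \eqref{eq:Xi}. If $\tau i=i$, then $\lambda-s\lambda\in\Lambda$ gives $\langle\gamma,\lambda\rangle\alpha_i\in\Lambda$. So $\langle\gamma,\lambda\rangle$ is even, and hence positive by \eqref{eq:Xi}. The same applies to $\lambda'$.
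\end{proof}

\section{Injectivity theorem}\label{sec:main}

\subsection{The depth of a virtual module}

The \emph{depth} of a virtual module $\M\ne0$ is the least $n$ such that $\Tr_\M(\F_n)\ne0$. A pair $(\bi,\ba)$ of that length is \emph{leading} if $\Tr_\M(A_{\bi,\ba}(f)h)\ne0$ for some $f$ and some $h\in\HH$.

The group $Q^\tau/\Lambda$ is a $\Z/2$-vector space with basis $\{\alpha_i\}_{i\in I^\tau}$. So a character of $\Gamma$ is the same as a pair $\kappa=(\kappa_+,\kappa_-)$ of elements of $Q^\tau/\Lambda$, one for each of the points $\pm1$.

\begin{thm}\label{thm:depth}
Let $\M\ne0$ be a virtual module on which $\Gamma$ acts by $\kappa$. Then there are unique $\lambda_\pm\in\Xi$ with $\rho-\lambda_\pm\equiv\kappa_\pm$ modulo $\Lambda$. Every leading pair $(\bi,\ba)$ is mirror-stable, has $\ba\in S^n$, and satisfies
\[
\sum_{l\,:\,a_l\in\pm q^{\Z/2}}\alpha_{i_l}=\rho-\lambda_\pm.
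\]
In particular, the depth of $\M$ is $\hgt(2\rho-\lambda_+-\lambda_-)$, and depends only on $\kappa$.
\end{thm}

\begin{proof}
Let $(\bi,\ba)$ be a leading pair, and let $\beta_\pm$ be the sums in the statement. By Proposition \ref{pro:supp}, the pair is mirror-stable, and $a_l=\sigma_lq^{p_l}$ for unique $\sigma_l=\pm1$ and $p_l\in\Z/2$. The letters which are not fixed come in mirror pairs with the same sign. So $\tau\beta_\pm=\beta_\pm$, and the parity of $(\bi,\ba)$ is $(\beta_+,\beta_-)$ modulo $\Lambda$. By Lemma \ref{lem:twist}, this parity is $\kappa$. In view of Theorem \ref{thm:rigid}, it remains to show that, for each $\sigma=\pm1$, the polynomials
\[
P_j(x)=\prod_{l\,:\,i_l=j,\ \sigma_l=\sigma}(x+p_l)
\]
form a rigid tuple.

Substituting $b=\sigma q^x$ in \eqref{eq:sfY} gives
\[
\mathsf Y_j(\sigma q^x)=R_j(x)\,\frac{P_j(x-d_j)}{P_j(x+d_j)},\qquad R_j(x)=\lambda_je^{\eta_j(\sigma q^x)}\,\frac{G_j(x-d_j)}{G_j(x+d_j)},
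\]
where
\[
G_j(x)=\prod_{l\,:\,i_l=j,\ \sigma_l=\sigma}\frac{\sinh(\hbar(x+p_l)/2)}{x+p_l}\ \prod_{l\,:\,i_l=j,\ \sigma_l\ne\sigma}\cosh(\hbar(x+p_l)/2).
\]
Since $q$ is not a root of unity, $G_j$ has no zeros in $\Z/2$, and the map $x\mapsto\sigma q^x$ is injective on $\Z/2$. Mirror-stability gives $G_{\tau j}(-x)=G_j(x)$. Hence $R_{\tau j}(-x)R_j(x)=1$ for all $j$, and $R_j(0)=1$ for $j\in I^\tau$.

Let $\psi$ be odd. By Lemma \ref{lem:interp}, we can choose $\eta\in\Odd$ so that each $R_j$ agrees with $e^{\psi_j}$, to any given order, at any given finite set of points of $\Z/2$. The function in Definition \ref{def:rigid} can only have poles in $\Z/2$. Its polar part at such a point depends on finitely many of these jets. So it equals the polar part of a function from Proposition \ref{pro:poles}, taken at $u=\sigma q^x$, and is therefore zero.
\end{proof}

\subsection{Proof of the main result}

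\begin{thm}\label{thm:main}
The boundary $q$-characters of simple modules from distinct $\Gamma$-orbits are linearly independent. Equivalently, the kernel of $\bchi$ on $[\Rep\Ui]$ is spanned by the differences $[L]-[L^g]$, with $L$ simple and $g$ a twist.
\end{thm}

\begin{proof}
Twists fix $\HH$ pointwise, so they preserve $\bchi$. Suppose that $\bchi(\M)=0$, and put $\M'=\sum_{g\in\Gamma}\M^g$. Then $\M'$ is $\Gamma$-invariant, and $\Tr_{\M'}(\F_0)=0$. By Theorem \ref{thm:depth}, with $\kappa=0$ and $\lambda_\pm=\rho$, a non-zero $\Gamma$-invariant virtual module has depth $0$. So $\M'=0$. This says that the coefficients of $\M$ sum to zero over each $\Gamma$-orbit of simple modules.
\end{proof}

\subsection{Type $\mathsf{AIII}$}

Let $\g=\mathfrak{sl}_{N+1}$ and $\tau(i)=N+1-i$. The case $N=1$ is the $q$-Onsager algebra.

\begin{thm}\label{thm:AIII}
If $N$ is even, then $\bchi$ is injective on $[\Rep\Ui]$. If $N=2n-1$, then a virtual module is zero if and only if its trace vanishes on
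\[
\HH+A_{n,0}\HH+A_{n,1}\HH+A_{n,0}^2\HH.
\]
\end{thm}

\begin{proof}
If $N$ is even, then $\Gamma$ is trivial, and Theorem \ref{thm:main} applies.

Let $N=2n-1$. Then $Q^\tau/\Lambda$ has order $2$, and $\Xi=\{\rho,\rho-\alpha_n\}$. Decompose a virtual module into its four $\Gamma$-isotypic parts, $\M=\M_0+\M_++\M_-+\M_{+-}$. By Theorem \ref{thm:depth}, those which are non-zero have depths $0,1,1,2$, respectively. A leading pair of $\M_\pm$ is the single letter $(n,\pm1)$. A leading pair of $\M_{+-}$ consists of both of these letters.

Consider the functional $f\mapsto\Tr(A_{\bi,\ba}(f)h)$ attached to one of these pairs. It kills the multiples of $\sum_l\xi_n(z_l)$, as in the proof of Proposition \ref{pro:supp}. We can take $\xi_n$ to have a simple zero at one of the points $\pm1$ and a zero of high order at the other. Hence the functional is proportional to evaluation at $\ba$.

Let $A_\pm$ be the component of $A_{n,0}$ localized at $\pm1$. By \eqref{eq:conj} and cyclicity, $\Tr(A_-A_+h)=\Tr(A_+A_-h)$. Now assume that $\Tr_\M$ vanishes on the given subspace. Its vanishing on $\HH$ gives $\M_0=0$. For $r=0,1$, we then have
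\[
0=\Tr_\M(A_{n,r}h)=\Tr_{\M_+}(A_+h)+(-1)^r\Tr_{\M_-}(A_-h),
\]
so $\M_\pm=0$. Finally, $0=\Tr_\M(A_{n,0}^2h)=2\Tr_{\M_{+-}}(A_+A_-h)$, so $\M_{+-}=0$.
\end{proof}

For odd $N$, the map $\bchi$ alone is not injective. Indeed, there are one-dimensional modules given by $B_n\mapsto s$, $B_j\mapsto0$ $(j\ne n)$ and $k_i\mapsto1$. The sign twist exchanges $s$ and $-s$.

\section{Restricted representations}\label{sec:res}

The homomorphisms $\HH\to\C$ form a group, in which values on the $H_\xi$ are added and values on the $k_i$ are multiplied. Let $\bY_{j,b}$ be the homomorphism which sends $H_\xi$ and $k_i$ to the values of $h_\xi$ and $k_i$ under \eqref{eq:Y}. By (D4), for a $\U$-module $V$, the character $\bchi(V)$ is obtained from $\chi_q(V)$ by the \emph{folding} $Y_{j,b}\mapsto\bY_{j,b}$ (cf.\ \cite[\S8]{LP26}).

By \eqref{eq:Y}, a monomial $\prod\bY_{j,b}^{n_{j,b}}$ is trivial if and only if $n_{j,b}=n_{\tau j,b^{-1}}$ for all $j$ and $b$. So $\bY_{\tau j,b^{-1}}=\bY_{j,b}^{-1}$, and the $\bY_{j,b}$ generate a Laurent polynomial ring with one variable for each two-element orbit of the mirror map.

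\begin{lem}\label{lem:inv}
The class of the restriction of any $\U$-module is $\Gamma$-invariant.
\end{lem}

\begin{proof}
Grade $V(u)$ by weights modulo $\Lambda$. By (D1), this grading is preserved by $\HH$. For all but finitely many $u$, distinct monomials of $\chi_q(V(u))$ have distinct foldings. For such $u$, each generalized eigenspace of $\HH$ lies in a single graded piece.

Let $(i,a)$ be a fixed pair. The localized operator $A_{i,a}(f)$ commutes with the $k_j$. The operators $\ad H_\xi$ act nilpotently on it, because $\xi_i(a)=0$. So it preserves the generalized eigenspaces of $\HH$. On the other hand, it has degree $-\alpha_i\notin\Lambda$. It is therefore zero.

By Lemma \ref{lem:twist}, $V(u)$ and $V(u)^g$ have the same trace for these $u$. Traces are Laurent polynomials in $u$, so the same holds for $u=1$.
\end{proof}

\begin{thm}\label{thm:res}
An element of $[\Rep\U]$ restricts to zero in $[\Rep\Ui]$ if and only if its folded $q$-character is zero. The set of such elements is the ideal generated by
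\[
[V_i(b)]-[V_{\tau(i^*)}(b^{-1}q^{-\ell})]\qquad(i\in I,\ b\in\C^\times).
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, the map $\bchi$ is injective on $\Gamma$-invariant classes. Together with Lemma \ref{lem:inv}, this gives the first claim.

The substitution $Y_{j,b}\mapsto Y_{\tau j,b^{-1}}^{-1}$ does not change foldings. By (Q2) and (Q3), it sends $\chi_q(V_i(b))$ to $\chi_q(V_{\tau(i^*)}(b^{-1}q^{-\ell}))$. So the listed elements lie in the kernel. It remains to show that the characters $\bchi(V_i(b))$ are algebraically independent, when $(i,b)$ runs over representatives of the orbits of the involution $(i,b)\mapsto(\tau(i^*),b^{-1}q^{-\ell})$.

Choose a group homomorphism $\theta\colon\C^\times\to\mathbb R$ with $\theta(q)=1$, and call $|\theta(b)|$ the \emph{level} of $\bY_{j,b}$. The involution changes the sign of $c=\theta(b)+\ell/2$, so we may choose representatives with $c\ge0$. By (Q2),
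\[
\bchi(V_i(b))=\bY^{-1}_{i^*,bq^\ell}+\bY^{-1}_{\tau i,b^{-1}}+\big(\text{terms in variables of level less than }c+\ell/2\big).
\]
The first summand has level $c+\ell/2$. The second has the same level if $c=0$, and a smaller level otherwise. So the part of top level is a non-zero linear form in the independent variables $\bY_{j,b'}^{-1}$ with $\theta(b')=c+\ell/2$. Distinct representatives involve disjoint sets of these variables. The Jacobian matrix of any finite subfamily is therefore block triangular and of full rank, which proves algebraic independence.
\end{proof}

\end{document}
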